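# The physisorbate-layer problem: sharp solvability, corrugated walls, and the exact rate of the iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki, Giovangigli, Golse and Kosuge solved the physisorbate-layer problem for a flat wall with one potential well and equilibrium phonons, assuming that data and solutions are dominated by the wall Maxwellian. We give a necessary and sufficient condition on the data for existence, and prove uniqueness of nonnegative solutions without any growth condition. These results hold for periodically corrugated walls, any number of wells, and non-equilibrium phonons. For equilibrium phonons we determine the exact pointwise asymptotics of the iteration error. They have the form that those authors conjectured from numerical evidence.

## 1. Known results and what is new

The physisorbate-layer problem [2] determines the boundary condition of the Boltzmann equation from a wall potential $W$ and a molecule–phonon collision frequency $\sigma=1/\tau$. Its reduced form is
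$$u\,\partial_\zeta f-W'(\zeta)\,\partial_u f=\sigma(\zeta)(n\mathcal M-f),\qquad n=\int f\,du,\qquad \zeta>0. \tag{1}$$
Here $\mathcal M$ is the standard Gaussian, and $f\to g$ at $\zeta=\infty$ for $u<0$.

To my knowledge, the best results are Theorems 1 and 2 of [1]. Their assumptions are:

- $W$ is smooth, is convex and decreasing from $+\infty$ down to a single minimum, and then increases to $0$.
- $\sigma$ is positive, bounded, decreasing and integrable.
- $0\le g\le A\mathcal M$.

They prove that there is a unique solution with $|f|\le Ce^{-W}\mathcal M$, and that it has an outgoing limit. They also bound the error of the natural iteration by $C\mathcal L^k$ in $L^1(\sigma\,d\zeta)$, with an explicit $\mathcal L<1$.

From computations with a slightly lagged variant of the iteration, they suggest that $n-n^k\simeq N(\zeta)e^{-ak}$ pointwise, with $a$ independent of $\zeta$. They list periodic potentials and non-equilibrium phonons as further problems.

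Approximate boundary conditions are constructed in [2, 3]. Brull, Charrier and Mieussens [4] formally derive boundary conditions for layers of finite range, including rough walls. They verify positivity, normalization and reciprocity for the resulting model kernels.

This paper proves the following.

1. **Optimal data.** For the coefficients of [1], problem (1) with $g\ge0$ has a nonnegative solution if and only if $\int_{u<0}\min(|u|,1)\,g\,du<\infty$. The condition $g\le A\mathcal M$ excludes every gas hotter than the wall. It also excludes the numerical cases (i)–(iv) of [1], where $g/\mathcal M=e^{|u|/2-1/8}$.
2. **Unconditional uniqueness.** A nonnegative solution is unique with no condition at the wall and no growth bound.
3. **General walls.** Existence, uniqueness and exponential convergence hold for corrugated multi-well potentials and non-equilibrium phonons. The exact scattering operator conserves mass, and at equilibrium it is reciprocal.
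4. **The exact rate.** At equilibrium, the iteration analysed in [1] satisfies $n-n^k=\lambda^kN+O(q^k)$ pointwise, with $N>0$ and $q<\lambda$. The rate $\lambda$ depends neither on position nor on the data.

I use several standard ideas: the collision expansion and weak compactness from transport theory [8], Lyapunov functions for Markov chains [7], and the Perron–Frobenius argument. The norm $L^1(\sigma)$ comes from [1].

## 2. Setting and theorems

Let $d\ge1$, and let $\mathbb T$ be a flat $(d-1)$-dimensional torus with measure normalized to $1$. Write $x=(y,\zeta)\in\mathbb T\times\mathbb R$ and $v=(v_\parallel,u)\in\mathbb R^d$. The gas occupies $\Omega=\{\zeta>\zeta_{\rm w}(y)\}$, where $\zeta_{\rm w}\ge0$ is continuous. Fix $R_0>\max\zeta_{\rm w}$. We study
$$v\cdot\nabla_xf-\nabla W\cdot\nabla_vf=\sigma(x)\big(n(x)M(x,v)-f\big),\qquad n=\int f\,dv, \tag{2}$$
under the following hypotheses. All limits are uniform in $y$.

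**(H1)** $W\in C^2(\Omega)$, $W\to0$ as $\zeta\to\infty$, and $\eta(R):=\int_R^\infty\sup_y|\nabla W|\,d\zeta$ is finite for $R\ge R_0$.

**(H2)** As $x\to\partial\Omega$, $W\to+\infty$ and $\partial_\zeta W\to-\infty$. Near $\partial\Omega$, $|\nabla W|\le L|\partial_\zeta W|$ for some $L\ge1$.

**(H3)** $\sigma$ is Borel and has a positive lower bound on each compact subset of $\Omega$. Also $\sigma\le\bar\sigma(\zeta)$, where $\bar\sigma$ is bounded and $\ell:=\int_0^\infty\bar\sigma<\infty$.

**(H4)** $M$ is Borel, $\int M\,dv=1$, $\sup_x\int|v|M\,dv<\infty$, and $M(x,v)\ge M_0(v)>0$ for some Borel function $M_0$.

The case $M=\mathcal M(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$ is called *equilibrium*. We put $\mathcal E=e^{-W}\mathcal M$.

The coefficients of [1] satisfy these hypotheses, since convexity forces $W'\to-\infty$ at $0$. So do the potentials $U(\zeta-\zeta_{\rm w}(y))$, with $U$ of Lennard-Jones type and any $\zeta_{\rm w}\in C^2$. Hypothesis (H4) allows local Maxwellians with bounded drift and with temperature between two positive constants.

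By (H1) and (H2),
$$D:=\int_0^\infty\sup_{y:\,(y,\zeta)\in\Omega}(\partial_\zeta W)_+\,d\zeta<\infty,$$
where an empty supremum is $0$. In the setting of [1], $D$ is the depth of the well.

### Solutions

Let $z=(x,v)$, and let $\Phi_tz=(X_t,V_t)$ be the flow of $H=|v|^2/2+W$. Its normal components are $\zeta_t$ and $u_t$. The flow is global by energy conservation. It is $C^1$ and preserves $dz$. Set
$$\theta_\pm(z)=\int_0^\infty\sigma(X_{\pm t})\,dt,\qquad \theta=\theta_++\theta_-.$$
Let $I_\pm$ be the invariant set on which $v_\pm=\lim_{t\to\pm\infty}V_t$ exists and has a nonzero normal component of sign $\pm$. By (H3), $\theta_\pm<\infty$ on $I_\pm$.

The datum is a Borel function $g:\{u<0\}\to[0,\infty)$. As in [1], the problem is read along characteristics. A *solution* is a Borel function $f$ such that:

- $\int|f|\,dv\in L^1_{\rm loc}(\Omega)$;
- for a.e. $z$, the map $t\mapsto f(\Phi_tz)$ is locally absolutely continuous, with derivative $[\sigma(nM-f)](\Phi_tz)$;
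- for a.e. $z\in I_-$, $f(\Phi_tz)\to g(v_-(z))$ as $t\to-\infty$.

Functions equal a.e. are identified.

Define
$$S_\pm a(z)=\int_0^\infty\sigma(X_{\pm t})\,e^{-\int_0^t\sigma(X_{\pm s})ds}\,a(\Phi_{\pm t}z)\,dt .$$
For functions of $x$, define
$$Kn=\int S_-(nM)\,dv,\qquad P\chi=\int M\,S_+\chi\,dv .$$
Thus $P1_B(x)$ is the probability that a molecule re-emitted at $x$ has its next collision in $B$. The iteration of [1] is
$$f^1=1_{I_-}\,g(v_-)\,e^{-\theta_-},\qquad f^{k+1}=f^1+S_-(n^kM),\qquad n^k=\int f^k\,dv .$$
Finally, put
$$\psi=(1+W_+)^{-1/2},\qquad Q(g)=\int_\Omega\sigma\psi\,n^1dx,\qquad J(g)=\int_{u<0}|u|\,g\,dv,$$
$$r=\sup_xP1(x),\qquad p=\inf_x\int_{u>\sqrt{2D}}M(x,v)\,e^{-\ell/\sqrt{u^2-2D}}\,dv>0 .$$
Constants $c,C>0$ never depend on $g$ or $k$.

**Theorem 1 (sharp well-posedness).** Assume (H1)–(H4).

(a) A nonnegative solution exists if and only if $Q(g)<\infty$. It is then the only nonnegative solution. It is also the only solution of arbitrary sign with $\int\sigma\psi|f|\,dz<\infty$.

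(b) One always has $Q(g)\le J(g)$. If $W$ depends only on $\zeta$ and $W\le0$ for large $\zeta$, then
$$c\int_{u<0}\min(|u|,1)\,g\,dv\le Q(g)\le C\int_{u<0}\min(|u|,1)\,g\,dv .$$

(c) One has $r\le1-p$. If $Q(g)<\infty$, then $f^k\uparrow f$ and
$$\int\sigma\psi\,(f-f^k)\,dz\le Cr^kQ(g),\qquad \int\sigma\,(f-f^k)\,dz\le\frac{r^k}{1-r}\,J(g).$$

(d) At equilibrium, $g\le A\mathcal M$ implies
$$f\le A\mathcal E,\qquad n-n^k\le Ar^ke^{-W},\qquad f-f^{k+1}\le Ar^k\mathcal E .$$

In this notation, the proof in [1] shows $r\le\mathcal L$. So (d) makes their integral estimate pointwise, with no loss in the rate.

**Theorem 2 (scattering).** Assume (H1)–(H4) and $Q(g)<\infty$. Then $f_+(z)=\lim_{t\to\infty}f(\Phi_tz)$ exists and is finite for a.e. $z\in I_+$.

If $J(g)<\infty$, there is a function $\Lambda g\ge0$ on $\{u>0\}$, linear in $g$, such that
$$\lim_{R\to\infty}\int_{R<\zeta<R+1}u\,G(v)f\,dz=\int_{u>0}u\,G\,\Lambda g\,dv\qquad\text{for all }G\in C_c(\{u>0\}).$$
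It satisfies $\int_{u>0} u\,\Lambda g\,dv=J(g)$. At equilibrium, $\Lambda\mathcal M=\mathcal M$, and
$$\int_{u>0}u\,\Lambda g_1(v)\,g_2(-v)\,\mathcal M(v)^{-1}dv$$
is symmetric in the finite-flux data $g_1,g_2$.

**Theorem 3 (exact rate).** Assume (H1)–(H3) and equilibrium. Let $dm=\sigma e^{-W}dx$.

(a) $P$ is compact and self-adjoint on $L^2(m)$. Its norm $\lambda$ is a simple eigenvalue, with a normalized eigenfunction $\varphi>0$. The norm $\lambda_*$ of $P$ on $\varphi^\perp$ is less than $\lambda$. Moreover,
$$p\le1-\lambda\le\frac1{\sqrt{2\pi}\;m(\Omega)}. \tag{3}$$

Fix $q\in(\lambda_*,\lambda)$. For $g\ne0$, set
$$b=\int\sigma n\varphi\,dx>0,\qquad \mathcal R_k=e^W(n-n^k)-b\lambda^k\varphi .$$

(b) If $\int_{u<0}|u|\,g^2/\mathcal M\,dv<\infty$, then $\|\mathcal R_k\|_{L^2(m)}=O(\lambda_*^k)$.

(c) If $d=1$, then $\varphi\le C\psi$, and $\|\mathcal R_k\|_{L^1(\psi\,dm)}\le Cq^kQ(g)$ for every solvable datum. If also $g\le A\mathcal M$, then $\|\mathcal R_k\|_{L^\infty}\le CAq^k$.

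In both cases (b) and (c), for a.e. $x$,
$$n(x)-n^k(x)=b\,\lambda^ke^{-W(x)}\varphi(x)+O_x(q^k). \tag{4}$$

For example, let $W=\kappa W_1$, where $W_1$ is a potential from [1] of depth $D_1$ and $\kappa\ge1$. A Gaussian tail bound for $p$ and Taylor's formula at the minimum of $W_1$ turn (3) into the Arrhenius law
$$c\,\kappa^{-1/2}e^{-\kappa D_1}\le1-\lambda\le C\,\kappa^{1/2}e^{-\kappa D_1}.$$

## 3. The orbits

The flow need not be integrable, so the explicit formulas of [1] are unavailable. We begin with three elementary facts.

**(F1)** On a time interval where $|u_t|\ge\delta>0$, one has $\int\sigma(X_t)\,dt\le\ell/\delta$.

**(F2)** If $u>\sqrt{2D}$, then $u_t\ge\sqrt{u^2-2D}$ for all $t\ge0$.

**(F3)** Let $\zeta\ge R\ge R_0$ and $u^2>2\eta(R)$. In either time direction, for as long as $\zeta_t\ge R$,
$$|u_t^2-u^2|\le2\eta(R),\qquad |V_t-v|\le\eta(R)\,(u^2-2\eta(R))^{-1/2}.$$
In particular, $z\in I_+$ if $u>0$, and $z\in I_-$ if $u<0$.

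All three follow by taking $\zeta$ as the variable while $u_t\ne0$, so that $d(u_t^2/2)=-\partial_\zeta W\,d\zeta$ and $dV_t=-\nabla W\,d\zeta/u_t$. The bounds prevent $u_t$ from vanishing.

For $a\ge0$, write $\hat a(z)=\int_{\mathbb R}a(\Phi_tz)\,dt$. Invariance of $dz$ and Tonelli's theorem give, for $a,a'\ge0$,
$$\int a\,\widehat{a'}\,dz=\int\hat a\,a'\,dz,\qquad \int\sigma a\,S_+a'\,dz=\int\sigma a'\,S_-a\,dz. \tag{5}$$
Invariance also shows that a.e. orbit spends zero time in a given null set.

The time reversal $(x,v)\mapsto(x,-v)$ exchanges $I_+$ with $I_-$, $\theta_+$ with $\theta_-$, and $v_+$ with $-v_-$. So it suffices to prove the next two lemmas for the sign $+$.

**Lemma 4.** $\theta_\pm=\infty$ a.e. outside $I_\pm$.

*Proof.* Fix $E$, and consider the invariant set $N=\{\theta_+<\infty,\ H\le E\}\setminus I_+$.

On $N$ we have $\zeta_t\to\infty$. Otherwise, since the speed is bounded, the orbit would spend infinite time in a compact set $\{W\le E,\ \zeta\le R\}$, and $\theta_+$ would be infinite.

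By (F3), points of $N$ with $\zeta\ge R\ge R_0$ satisfy $u\le\sqrt{2\eta(R)}$. Hence $a_R=\max(u,0)\,1_N1_{R<\zeta<R+1}$ has integral at most $C_E\,\eta(R)$. Also $\hat a_R\ge1$ on $N\cap\{\zeta\le R\}$, since these orbits cross the slab upward.

The function $a=1_N\sigma e^{-\theta_+}$ is positive on $N$. It is the derivative of $e^{-\theta_+}$ along orbits in $N$, so $\hat a\le1$. By (5),
$$\int_{\zeta\le R}a\,dz\le\int a\,\hat a_R\,dz=\int\hat a\,a_R\,dz\le C_E\,\eta(R).$$
Letting $R\to\infty$ shows that $N$ is null. ∎

Define measures on $I_\pm$ by
$$d\mu_\pm=1_{I_\pm}\frac{\sigma e^{-\theta_\pm}}{1-e^{-\theta}}\,dz .$$
Their densities have orbit integral $1$ on $I_\pm$. Therefore (5) gives, for $a\ge0$ and any flow-invariant $F\ge0$,
$$\int_{I_\pm}aF\,dz=\int\hat a\,F\,d\mu_\pm. \tag{6}$$
In particular, $\mu_+$ and $\mu_-$ agree on invariant subsets of $I_+\cap I_-$.

**Lemma 5.** The image of $\mu_\pm$ under $v_\pm$ is the measure $|u|\,dv$ on $\{\pm u>0\}$.

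*Proof.* Let $0\le G\in C_c(\{u>2\delta\})$, and take $R$ so large that $4\eta(R)<\delta^2$. Put $a_R=u\,1_{u>\delta}1_{R<\zeta<R+1}$.

By (F3), $a_R$ vanishes outside $I_+$. Also by (F3), an orbit with $G(v_+)\ne0$ crosses the whole slab with $u_t>\delta$, and meets $\{a_R>0\}$ only during that crossing. So $\hat a_R=1$ on such an orbit, and (6) gives
$$\int G(v_+)\,d\mu_+=\int a_R\,G(v_+)\,dz .$$
On $\{a_R>0\}$ we have $|v_+-v|\le\sqrt2\,\eta(R)/\delta$. The right side therefore tends to $\int uG\,dv$ as $R\to\infty$. ∎

The next lemma shows that no data are needed on orbits that do not come from infinity.

**Lemma 6.** Let $\phi$ be measurable and finite a.e. Suppose that, for a.e. $z$,
$$\phi(\Phi_tz)=\phi(z)\,e^{-\int_0^t\sigma(X_s)ds}\qquad\text{for all }t\in\mathbb R.$$
Then $\phi=0$ a.e. outside $I_-$.

*Proof.* For $j\in\mathbb Z$, put $a_j=\sigma1_{\{j<\log|\phi|\le j+1\}}$. Where $\phi\neq0$, the function $\log|\phi|$ decreases at rate $\sigma$ along orbits. Hence $\hat a_j\le1$ a.e.

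The function $a=\sigma1_{H\le E}$ is integrable, so $\int a_j\hat a\,dz<\infty$ by (5). By Lemma 4, $\hat a=\infty$ a.e. on $\{H\le E\}\setminus I_-$. Thus every $a_j$ vanishes a.e. on that set. Since $E$ is arbitrary, the lemma follows. ∎

**Lemma 7 (expulsion from the wall).** There are $c_0,h_0>0$ and a function $\epsilon(h)$, tending to $0$ as $h\to\infty$, with the following property. Let $h=W(x)\ge h_0$. For every $v$, the first time $t_1>0$ with $W(X_{t_1})=h/2$ is finite, and
$$\int_0^{t_1}\sigma(X_t)\,dt\le\epsilon(h).$$
If $|v|\le c_0\sqrt h$, then $u_t\ge c_0\sqrt h$ for all $t\ge t_1$.

*Proof.* Let $F=\inf_{W\ge h/2}(-\partial_\zeta W)$, which tends to $\infty$ with $h$. Before $t_1$ we have $\dot u_t\ge F$. Since the speed is bounded, $t_1<\infty$.

The time spent in $[0,t_1]$ with $|u_t|\le\sqrt F$ is at most $2/\sqrt F$. The rest of $[0,t_1]$ consists of at most two intervals, to which (F1) applies. So we may take $\epsilon(h)=2(\sup\sigma+\ell)/\sqrt F$.

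For large $h$, (H2) gives $|\dot V_t|\le L\dot u_t$ on $[0,t_1]$. Energy conservation gives $|V_{t_1}|\ge\sqrt h$. Hence
$$u_{t_1}\ge u+\frac{|V_{t_1}-v|}L\ge\frac{\sqrt h}L-2|v| .$$
Take $c_0=1/(4L)$. If $|v|\le c_0\sqrt h$, then $u_{t_1}\ge2c_0\sqrt h$. Now (F2) gives the claim once $3c_0^2h\ge2D$. ∎

## 4. Two estimates for $P$

By (5), for nonnegative $n$ and $\chi$,
$$\int\sigma\chi\,Kn\,dx=\int\sigma n\,P\chi\,dx. \tag{7}$$
Since $S_+1=1-e^{-\theta_+}$, facts (F1) and (F2) give
$$1-P1=\int Me^{-\theta_+}dv\ge p .$$
Thus $0<r\le1-p$.

Write $\mathcal X_w=L^1(\Omega,\sigma w\,dx)$ for a weight $w$. By (7), $K$ has norm at most $r$ on $\mathcal X_1$.

The next lemma is the key to Theorem 1. Its first part makes $K$ a contraction on the larger space $\mathcal X_\psi$, in an equivalent norm. Its second part will force the density of every nonnegative solution into that same space.

**Lemma 8.**

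(i) For $\gamma$ large, $\psi_\gamma=\min(1,\gamma\psi)$ satisfies $P\psi_\gamma\le r\psi_\gamma$.

(ii) For the slab $\Sigma=\{R_0\le\zeta\le R_0+1\}$, one has $\psi\le C(1_\Sigma+P1_\Sigma)$.

*Proof.* (i) Where $\psi_\gamma(x)=1$, we have $P\psi_\gamma\le P1\le r$.

Elsewhere $h=W(x)>\gamma^2-1$, and Lemma 7 applies. We bound three contributions to $P\psi_\gamma(x)$.

- Before $t_1$ we have $\psi_\gamma(X_t)\le\sqrt2\,\psi_\gamma(x)$. These times contribute at most $\sqrt2\,\epsilon(h)\psi_\gamma(x)$.
- After $t_1$, velocities $|v|\le c_0\sqrt h$ contribute at most $\ell/(c_0\sqrt h)$, by (F1).
- The remaining velocities have $M$-probability at most $C/\sqrt h$, by (H4).

Since $h^{-1/2}\le C\psi_\gamma(x)/\gamma$, we obtain
$$P\psi_\gamma(x)\le\big(\sqrt2\,\epsilon(h)+C/\gamma\big)\psi_\gamma(x).$$
The factor is at most $r$ when $\gamma$ is large.

(ii) On $\Sigma$ the claim holds because $\psi\le1$. For $x\notin\Sigma$, let $u_*=(2D+2\eta(R_0)+1)^{1/2}$. Consider the velocities with $|v|\le2u_*$, $|u|\ge u_*$, and $u$ directed towards $\Sigma$. By (H4), their $M(x,\cdot)$-probability is bounded below uniformly in $x$.

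By (F2) or (F3), each of these orbits keeps $|u_t|\ge1$ until it has crossed $\Sigma$. Up to then, the exponential factor in $S_+$ is at least $e^{-\ell}$. By energy conservation the speed is at most $C/\psi(x)$, so the crossing takes time at least $c\psi(x)$. Since $\inf_\Sigma\sigma>0$, this gives $P1_\Sigma(x)\ge c\psi(x)$. ∎

Since $\psi\le\psi_\gamma\le\gamma\psi$, identity (7) and Lemma 8(i) give
$$\|K^k\|_{\mathcal X_\psi\to\mathcal X_\psi}\le\gamma r^k. \tag{8}$$

## 5. Proof of Theorem 1

**The integral equation.** Suppose that $S_-(|n|M)<\infty$ a.e. For a.e. $z$, this function is finite at $\Phi_jz$ for every integer $j$. Therefore the integral
$$S_-(nM)(\Phi_tz)=\int_{-\infty}^t(\sigma nM)(\Phi_sz)\,e^{-\int_s^t\sigma(X_{s'})ds'}\,ds \tag{9}$$
converges absolutely for all $t$. It solves the equation along the orbit with source $\sigma nM$, and it tends to $0$ as $t\to-\infty$ when $z\in I_-$. So $f^1+S_-(nM)$ solves the equation with this source and satisfies the boundary condition.

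Now let $f$ be a solution whose density is this $n$. The difference $f-f^1-S_-(nM)$ satisfies the hypothesis of Lemma 6. It vanishes a.e. on $I_-$ by the boundary condition, and a.e. elsewhere by the lemma. Thus
$$f=f^1+S_-(nM),\qquad n=n^1+Kn. \tag{10}$$

**(a) Necessity and uniqueness.** Let $f\ge0$ be a solution. Apply Duhamel's formula on $[-t,0]$, discard the nonnegative initial term, and let $t\to\infty$. This gives $S_-(nM)\le f<\infty$ a.e., so (10) holds. In particular $Kn\le n$. By Lemma 8(ii) and (7),
$$\int\sigma\psi n\,dx\le C\int_\Sigma\sigma(n+Kn)\,dx\le2C\int_\Sigma\sigma n\,dx<\infty .$$
The last integral is finite because $\Sigma$ is compact. Since $n^1\le n$, we get $Q(g)<\infty$.

By (8), $I-K$ is invertible on $\mathcal X_\psi$. So (10) determines $n$, and then $f$.

For a signed solution with $\int\sigma\psi|f|\,dz<\infty$, we have $K|n|\in\mathcal X_\psi$. Hence $S_-(|n|M)<\infty$ a.e., and (10) again determines $f$.

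**(a) Existence.** If $Q(g)<\infty$, set
$$n=\sum_{j\ge0}K^jn^1\in\mathcal X_\psi,\qquad f=f^1+S_-(nM).$$
Then $\int f\,dv=n^1+Kn=n$ a.e. In particular $f$ is finite a.e., and $n\in L^1_{\rm loc}$. By the discussion of (9), $f$ is a solution.

**(b)** By (6) and Lemma 5,
$$Q(g)\le\int\sigma n^1dx=\int(1-e^{-\theta})\,g(v_-)\,d\mu_-\le J(g). \tag{11}$$
Likewise $Q(g)=\int\alpha\,g(v_-)\,d\mu_-$, where $\alpha\le1$ is the orbit integral of $\psi\sigma e^{-\theta_-}$.

Let $W=W(\zeta)$, and let $U$ be the absolute value of the normal component of $v_-$. Then $u_t^2+2W(\zeta_t)=U^2$, and $\zeta_t$ has at most two monotone branches. Where $W\le U^2/4$, we have $|u_t|\ge U/\sqrt2$. Elsewhere $\psi\le2/U$. Hence
$$\alpha\le(2\sqrt2\,\ell+2)/U .$$

Suppose also that $W\le0$ on $[R,\infty)$, with $R\ge R_0$. The incoming orbit then reaches $\zeta=R$, with $\psi=1$ and $|u_t|\le U+C$ on the way. On this part $\int\sigma\,dt\ge c/(1+U)$, so $\alpha\ge1-e^{-c/(1+U)}$.

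Thus $U\alpha$ is comparable to $\min(U,1)$, and Lemma 5 proves (b).

**(c)** We have $n^k=\sum_{j<k}K^jn^1$. Hence $f^k\uparrow f$, and
$$n-n^k=\sum_{j\ge k}K^jn^1=K^kn. \tag{12}$$
The estimates follow from (8), (11) and $\|K\|_{\mathcal X_1\to\mathcal X_1}\le r$.

**(d)** At equilibrium $\mathcal E$ is flow-invariant, and $\mathcal E=\mathcal M(v_\pm)$ on $I_\pm$. So $\mathcal E$ is the solution with datum $\mathcal M$. The series construction is monotone in $g$, so $f\le A\mathcal E$.

For a function $\rho(x)$ we have $S_-(\rho\mathcal E)=\mathcal ES_-\rho$. Integrating in $v$ and reversing velocities gives
$$K(e^{-W}\rho)=e^{-W}P\rho. \tag{13}$$
By (12), $n-n^k=e^{-W}P^k(e^Wn)\le Ar^ke^{-W}$. Finally,
$$f-f^{k+1}=S_-\big((n-n^k)\mathcal M\big)\le Ar^k\mathcal E .\qquad∎$$

Together, (7) and (13) show that at equilibrium $P$ is symmetric with respect to $m$. Below, $\langle\cdot,\cdot\rangle$ is the pairing in $L^2(m)$, and $\rho^1=e^Wn^1$.

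## 6. Proof of Theorem 2

Let $a=\sigma nMe^{-\theta_+}$. For $z\in I_+$, formula (9) gives
$$(e^{-\theta_+}f)(\Phi_tz)=1_{I_-}g(v_-)e^{-\theta}+\int_{-\infty}^ta(\Phi_sz)\,ds .$$
Since $\theta_+(\Phi_tz)\to0$, the limit $f_+$ exists, and
$$f_+=1_{I_-}g(v_-)e^{-\theta}+\hat a,\qquad f\le e^{\theta_+}f_+. \tag{14}$$
It is finite a.e., because (6) gives $\int_{H\le E}\hat a\,d\mu_+\le\int_{W\le E}\sigma n\,dx<\infty$.

**Definition of $\Lambda$ and mass conservation.** Let $J(g)<\infty$, so that $n\in\mathcal X_1$. By Lemma 5, the image of $f_+\mu_+$ under $v_+$ is absolutely continuous with respect to $u\,dv$. Call its density $\Lambda g$. By (6) and (14), for $G\ge0$,
$$\int uG\,\Lambda g\,dv=\int_{I_+\cap I_-}g(v_-)G(v_+)e^{-\theta}\,d\mu_++\int_{I_+}a\,G(v_+)\,dz. \tag{15}$$
Take $G=1$ and use Lemma 4. By (11) and Lemma 5, the first term is $J(g)-\int\sigma n^1dx$. The second is
$$\int\sigma n(1-P1)\,dx=\int\sigma(n-Kn)\,dx=\int\sigma n^1dx .$$
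Their sum is $J(g)$.

**The limit at infinity.** Let $G\in C_c(\{u>\delta\})$ and $4\eta(R)<\delta^2$. Put $a_R=uG(v)f\,1_{R<\zeta<R+1}$. By (F3) and (6), $\int a_R\,dz=\int\hat a_R\,d\mu_+$.

On $\{a_R\neq0\}$ we have $\theta_+\le\sqrt2\,\ell/\delta$, and each orbit meets this set during one upward crossing only. So $|\hat a_R|\le C_Gf_+$ by (14). Also $\hat a_R\to G(v_+)f_+$ a.e. as $R\to\infty$. Dominated convergence gives the stated limit.

**Equilibrium.** For $g=\mathcal M$ we have $f_+=\mathcal M(v_+)$, so $\Lambda\mathcal M=\mathcal M$.

Now take $g=g_1$ and $G(v)=g_2(-v)/\mathcal M(v)$ in (15). The first term is
$$\int_{I_+\cap I_-}g_1(v_-)\,g_2(-v_+)\,e^{-\theta}\,\mathcal E^{-1}d\mu_+ .$$
It is symmetric in $g_1,g_2$ by time reversal, because $\mu_+$ and $\mu_-$ agree on invariant subsets of $I_+\cap I_-$.

Time reversal also gives $\int1_{I_+}\mathcal Me^{-\theta_+}G(v_+)\,dv=\rho^1[g_2]$. So the second term equals $\sum_j\langle P^j\rho^1[g_1],\rho^1[g_2]\rangle$, which is symmetric. ∎

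## 7. Proof of Theorem 3

We use three published results.

- **Velocity averaging** [5]. Suppose $F,F_0,F_1\in L^2(\mathbb R^{2d})$ and $v\cdot\nabla_xF=F_0+\operatorname{div}_vF_1$. For $\beta\in C_c^\infty(\mathbb R^d)$, the $H^{1/4}$ norm of $\int F\beta\,dv$ is at most $C_\beta(\|F\|_2+\|F_0\|_2+\|F_1\|_2)$. This stationary form follows from the time-dependent one by a cutoff in time.
- **Dunford–Pettis** [6, IV.8 and VI.8]. On $L^1$ of a finite measure, an operator that maps the unit ball to a bounded, uniformly integrable set has a compact square.
- **Riesz–Schauder** [6, VII.4]. If a power of a bounded operator is compact, its nonzero spectrum consists of isolated eigenvalues with finite-dimensional spectral subspaces.

### Step 1. Compactness on $L^2(m)$

Write $\|\cdot\|$ for the norm of $L^2(m)$. The inequality $|P\chi|^2\le P1\cdot P(\chi^2)$ and the symmetry of $P$ give $\|P\|\le r$. They also give
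$$\|1_{W>h}P\|^2\le\sup_{W>h}P1 .$$
By Lemma 7, the right side tends to $0$ as $h\to\infty$.

Next we treat large $\zeta$. Let $F=S_+\chi$ and $d\nu=\sigma\mathcal E\,dz$. Since $F^2\le S_+(\chi^2)$, identity (5) gives, for any set $B$ in phase space,
$$\int_BF^2d\nu\le\int\chi^2\,S_-1_B\,d\nu\le\|\chi\|^2\sup S_-1_B. \tag{16}$$
In particular, $\int F^2d\nu\le\|\chi\|^2$.

Take $B=\{\zeta>R,\ |u|>\delta\}$ with $2\eta(R)<\delta^2$. By (F3), an orbit meets $B$ on at most two monotone branches. So $S_-1_B\le2\delta^{-1}\int_R^\infty\bar\sigma$.

Split $P\chi=\int F\mathcal M\,dv$ at $|u|=\delta$. Since $\int_{|u|\le\delta}\mathcal M\,dv\le\delta$, Cauchy–Schwarz and (16) give
$$\|1_{\zeta>R}P\|^2\le2\delta+\frac4\delta\int_R^\infty\bar\sigma .$$
Letting $R\to\infty$ and then $\delta\to0$ shows that $\|1_{\zeta>R}P\|\to0$.

It remains to show that $1_\Gamma P$ is compact for each compact $\Gamma\subset\Omega$. Along a.e. orbit, $F$ has derivative $\sigma(F-\chi)$. Since the flow preserves $dz$,
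$$v\cdot\nabla_xF=\operatorname{div}_v(F\nabla W)+\sigma(F-\chi)$$
in distributions. For $\|\chi\|\le1$, both $F$ and $\chi$ are bounded in $L^2_{\rm loc}$.

Let $0\le\beta\le1$ be a smooth, compactly supported function of $v$. After cutoffs in $x$ and $v$, velocity averaging and Rellich's theorem show that $\chi\mapsto1_\Gamma\int F\mathcal M\beta\,dv$ is compact. This operator differs from $1_\Gamma P$ by at most $(\int_{\beta\ne1}\mathcal M\,dv)^{1/2}$ in norm, which can be made arbitrarily small. Hence $P$ is compact.

### Step 2. Local positivity

Let $B$ be an open ball of radius $\varrho$, small enough that the concentric closed ball $3\bar B$ embeds in $\Omega$. We claim that $P1_Y>0$ on $B$ whenever $Y\subset B$ has positive measure.

Fix $x,x'\in B$ and $t>0$ with $t^2\sup_{3\bar B}|\nabla W|\le\varrho$. For $|\xi|\le\varrho$, set $v=(x'+\xi-x)/t$. The segment $x+sv$, $0\le s\le t$, lies in $2\bar B$. The trajectory $X_s(x,v)$ stays within $\varrho/2$ of $x+sv$.

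Thus $\xi\mapsto x+tv-X_t(x,v)$ maps the closed $\varrho$-ball continuously into itself. At a Brouwer fixed point, $X_t(x,v)=x'$.

So for all small $t$, the image of the $C^1$ map $v\mapsto X_t(x,v)$ contains $B$. Such a map sends null sets to null sets, so the preimage of $Y$ has positive measure. Integrating in $t$ proves the claim.

### Step 3. Proof of (a)

By Steps 1 and 2, $\lambda=\|P\|>0$, and there is a real $\chi\neq0$ with $P\chi=\pm\lambda\chi$. For any such $\chi$,
$$\lambda|\chi|=|P\chi|\le P|\chi| .$$
Comparing norms shows that equality holds a.e. Hence $P(\chi_+)\,P(\chi_-)=0$ a.e., where $\chi_\pm$ are the positive and negative parts.

By Step 2, $\chi$ cannot take both signs on sets of positive measure in one small ball. If it is nontrivial on that ball, then $\lambda|\chi|=P|\chi|>0$ a.e. there. Since $\Omega$ is connected, $\chi$ has one strict sign a.e.

The eigenvalue is therefore $+\lambda$. It is simple, since two such eigenfunctions cannot be orthogonal. Compactness gives $\lambda_*<\lambda$.

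The lower bound in (3) follows from $\lambda\le r\le1-p$. For the upper bound, use the test function $1$, Lemma 4, time reversal and (11):
$$(1-\lambda)\,m(\Omega)\le\langle1,1-P1\rangle=\int\sigma\mathcal Ee^{-\theta_+}dz\le J(\mathcal M)=(2\pi)^{-1/2}.$$

### Step 4. Proof of (b)

We have $\rho^1=\int1_{I_-}(g/\mathcal M)(v_-)\,e^{-\theta_-}\mathcal M\,dv$. By Cauchy–Schwarz and (11) applied to $g^2/\mathcal M$,
$$\|\rho^1\|^2\le\int_{I_-}\sigma e^{-\theta_-}(g^2/\mathcal M)(v_-)\,dz\le J(g^2/\mathcal M)<\infty .$$
So $\rho:=e^Wn=\sum_jP^j\rho^1$ lies in $L^2(m)$. By (12) and (13),
$$\mathcal R_k=P^k\rho-\lambda^k\langle\rho,\varphi\rangle\varphi. \tag{17}$$
Its norm is at most $\lambda_*^k\|\rho\|$.

### Step 5. Weak compactness for $d=1$

Let $w$ be $1$ or $\psi$. We claim that, for Borel sets $B_j\subset\Omega$,
$$\int_{B_j}\sigma\,d\zeta\to0\quad\Longrightarrow\quad\sup_x\frac{P(w1_{B_j})(x)}{w(x)}\to0. \tag{18}$$

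*High starting points.* Let $h=W(x)$ be large. Splitting as in Lemma 8(i), and using $w(x)\ge(1+h)^{-1/2}$, we get
$$\frac{P(w1_{B_j})(x)}{w(x)}\le\sqrt2\,\epsilon(h)+C\int_{B_j}\sigma\,d\zeta+C\sqrt h\int_{|u|>c_0\sqrt h}\mathcal M\,du .$$
The first and third terms tend to $0$ as $h\to\infty$. It therefore suffices to prove that $P1_{B_j}\to0$ uniformly on each set $\{W\le h_1\}$, where $w$ is bounded below.

*Other starting points.* By Sard's theorem, a.e. $E$ is a nonzero regular value of $W$. For such $E$ the set $\{W=E\}$ is finite. So $\{H=E\}$ consists of finitely many periodic orbits and at most one unbounded orbit. Moreover, $\sigma(E-W)^{-1/2}$ is integrable on $\{W<E\}$.

Let $T(E)>0$ be the least value of $\int\sigma\,dt$ over a period of these periodic orbits, with $T(E)=\infty$ if there are none. Each position is visited at most twice per period, and at most twice by the unbounded orbit. Summing over periods gives, on $\{H=E\}$,
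$$S_+1_{B_j}\le\beta_j(E):=\min\Big\{1,\ \frac2{1-e^{-T(E)}}\int_{B_j\cap\{W<E\}}\frac{\sigma\,d\zeta}{\sqrt{2(E-W)}}\Big\}.$$
By absolute continuity of the integral, $\beta_j(E)\to0$ for a.e. $E$.

For $W(x)\le h_1$, Hölder's inequality with exponents $3/2$ and $3$ gives
$$P1_{B_j}(x)\le\int_0^\infty\frac{e^{-s}}{\sqrt{\pi s}}\,\beta_j(W(x)+s)\,ds\le C_{h_1}\Big(\int_{\inf W}^\infty\beta_j(E)^3e^{-E}dE\Big)^{1/3}.$$
The right side tends to $0$ by dominated convergence. This proves (18).

The finite measures $\sigma\,d\zeta$ and $\sigma w\,d\zeta$ are equivalent. So (7) and (18) show that $K$ maps the unit ball of $\mathcal X_w$ to a uniformly integrable set. By Dunford–Pettis, $K^2$ is compact on $\mathcal X_w$.

### Step 6. Proof of (c) and (4)

Under the pairing $\int\sigma n\chi\,dx$, the dual of $\mathcal X_w$ is the space $\mathcal Y_w$ with norm $\|\chi/w\|_{L^\infty}$. The adjoint of $K$ is $P$. Hence $P^2$ is compact on $\mathcal Y_w$, and Riesz–Schauder theory applies after complexification.

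The space $\mathcal Y_w$ embeds continuously in $L^2(m)$, where $P$ is self-adjoint. So every nonzero spectral value on $\mathcal Y_w$ is an $L^2$ eigenvalue, and there are no Jordan blocks.

The spectral radius on $\mathcal Y_w$ is at least $\lambda$, because $\langle P^kw,\varphi\rangle=\lambda^k\langle w,\varphi\rangle$ and $\langle w,\varphi\rangle>0$. By (a), it follows that $\lambda$ is a simple eigenvalue on $\mathcal Y_w$, that $\varphi\in\mathcal Y_w$, and that the rest of the spectrum has modulus at most $\lambda_*$.

The spectral projection at $\lambda$ is the limit of $\lambda^{-k}P^k$. Computing this limit in $L^2(m)$ identifies it as $\Pi=\langle\cdot,\varphi\rangle\varphi$. The spectral radius formula now gives
$$\|P^k-\lambda^k\Pi\|_{\mathcal Y_w\to\mathcal Y_w}\le Cq^k. \tag{19}$$

Identity (17) holds for every solvable datum. If $g\le A\mathcal M$, then $0\le\rho\le A$, and (19) with $w=1$ gives the $L^\infty$ estimate.

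In general $\rho\in L^1(\psi\,dm)$, with norm at most $CQ(g)$. For $|\chi|\le\psi$, symmetry and (19) with $w=\psi$ give
$$|\langle\mathcal R_k,\chi\rangle|=|\langle\rho,(P^k-\lambda^k\Pi)\chi\rangle|\le Cq^kQ(g).$$
This proves (c).

Finally, apply (b) or (c) with a rate strictly between $\lambda_*$ and $q$. The series $\sum_kq^{-k}|\mathcal R_k|$ then converges in $L^2(m)$ or in $L^1(\psi\,dm)$, respectively. It is therefore finite a.e., which is (4). ∎
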